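\documentclass[11pt, reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\FQ}{\mathfrak{Q}}
\newcommand{\FU}{\mathfrak{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
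\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Transversality and duality for elliptic curves]
{Transversality and duality for elliptic curves in hyper-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nesterov and Oberdieck gave a conditional formula for the number of elliptic curves of minimal degree and general $j$-invariant in a very general polarized hyper-K\"ahler variety. We prove this formula for varieties of $K3^{[n]}$-type with $n \leq 5$ and polarizations of any degree. For double EPW sextics the number is $23760$.

We also prove a duality, valid for all $n$, which relates the elliptic curves in hyper-K\"ahler varieties of different dimensions. As a result we obtain the dimension conjecture of Nesterov and Oberdieck, together with the exact count, for locally complete families in every even dimension.
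\end{abstract}
\maketitle

\section{Introduction}
\subsection{Elliptic curves of minimal degree}
Let $(X,H)$ be a very general polarized hyper-K\"ahler variety of $K3^{[n]}$-type, $n \geq 2$. Every curve class on $X$ is a multiple of one primitive class $\beta$. The space $M_{1,0}(X,\beta)$ of maps from smooth genus one curves in this class has expected dimension $1$. Nesterov and Oberdieck conjectured that it is pure of this dimension, possibly empty \cite[Conj.~1.1]{NO}.

Let $n_{X,j}$ be the number of curves of class $\beta$ whose normalization is elliptic with invariant $j$. It is compared in \cite{NO} with two reduced Gromov--Witten invariants,
\[
N_X = \int_{[\Mbar_{1,1}(X,\beta)]^{\mathrm{vir}}} \mathrm{ev}^{\ast}(D)\, p^{\ast}[\mathrm{pt}],
\qquad
C_X = \int_{[\Mbar_{0,1}(X,\beta)]^{\mathrm{vir}}} \frac{\mathrm{ev}^{\ast} c(T_X)}{1-\psi}.
\]
Here $D \cdot \beta = 1$ and $p$ is the map to $\Mbar_{1,1}$. Under a transversality assumption, \cite[Prop.~1.2]{NO} gives
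\begin{equation} \label{count}
n_{X,j} = \tfrac{1}{2}(N_X - C_X) \qquad \text{for general } j.
\end{equation}
The assumption is verified there for K3 surfaces, and for the Fano variety of lines of a cubic fourfold by means of its projective geometry. We know of no other case in the literature. A similar assumption is part of the `ideal geometry' behind the Gopakumar--Vafa invariants of Cao, Oberdieck and Toda \cite{COT}.

\subsection{Transversality}
We call a non-constant map $f : E \to X$ from an elliptic curve \emph{rigid} if $h^0(E, f^{\ast}T_X) = 1$. In other words, its only first order deformations with fixed domain are translations.

\begin{thm} \label{ThmA}
Let $(X,H)$ be very general of $K3^{[n]}$-type with $2 \leq n \leq 5$, where $H$ has any degree and divisibility.
\begin{enumerate}
\item[a)] Every map $\BP^1 \to X$ of class $\beta$ is an immersion.
\item[b)] For general $j$ all elliptic curves of class $\beta$ and invariant $j$ are rigid, and their number is given by \eqref{count}.
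\item[c)] $M_{1,0}(X,\beta)$ is pure of dimension $1$.
\end{enumerate}
\end{thm}

For fourfolds the right hand side of \eqref{count} was evaluated in \cite[Sec.~2.3]{NO}, using \cite{Ob}. If $(\beta,\beta) = 2c - r^2/2$, it is the coefficient of $q^c y^r$ in\footnote{The notation for Jacobi forms is that of \cite{NO}. We have inserted a factor $1/2$, which is needed to match the expansion and the table given there.}
\begin{equation} \label{Phi}
\begin{aligned}
\Phi &= \frac{\Theta^2}{2\Delta} \Big( 54 \wp (E_2 - 1) - \tfrac{9}{4} E_2^2 + \tfrac{3}{4} E_4 + \tfrac{15}{2} E_2 - 6 \Big) \\
&= 648 + \big(648 (y^2 + y^{-2}) + 3780 (y + y^{-1}) + 23760\big) q + \cdots .
\end{aligned}
\end{equation}
By Theorem~\ref{ThmA} all coefficients of $\Phi$ with $4c > r^2$ count actual curves.

\subsection{Duality} \label{Subsec_intro_duality}
The lattice $H^2(X,\BZ)$ is canonically the orthogonal complement of a vector $\bv$ of square $2n-2$ in the Mukai lattice \cite{Mar}. Let $\Lambda_X$ be the saturation of $\BZ \bv \oplus \BZ H$. It is even and positive definite, and in a basis $(\bv,\bw)$ it has Gram matrix
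\begin{equation} \label{Gram}
\begin{pmatrix} 2n-2 & r \\ r & 2c \end{pmatrix}, \qquad \text{where } \ (\beta,\beta) = 2c - \frac{r^2}{2n-2}.
\end{equation}
The pair $(\Lambda_X,\bv)$ determines the component of the moduli space containing $(X,H)$, see \cite{Mar} and \cite[Sec.~2.3]{OSY}. A given lattice therefore occurs in infinitely many dimensions. Our second result says that the elliptic curves do not depend on $\bv$.

\begin{thm} \label{ThmB}
Let $\CM$ and $\CM'$ be non-empty Zariski open subsets of two moduli components, of $K3^{[n]}$- and $K3^{[n']}$-type, with isometric lattices $\Lambda$. Then there exist $X \in \CM$, $X' \in \CM'$ and an isomorphism
\[ M_{1,0}(X,\beta) \cong M_{1,0}(X',\beta') \]
which preserves the $j$-invariant.
\end{thm}

Constructible properties can now be transferred between the two families. For very general $X$, the dimension, purity and smoothness of $M_{1,0}(X,\beta)$ depend only on $\Lambda_X$. So do the number and the rigidity of the curves with general $j$. Together with Theorem~\ref{ThmA} we obtain the following.

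\begin{cor} \label{Cor}
Let $(X,H)$ be very general of $K3^{[n]}$-type, with $n \geq 2$ arbitrary. Assume that $\Lambda_X$ contains a non-zero vector of square at most $8$. Then $M_{1,0}(X,\beta)$ is pure of dimension $1$, and for general $j$ all its curves of invariant $j$ are rigid. If $\Lambda_X \cong \left(\begin{smallmatrix} 2 & r \\ r & 2c \end{smallmatrix}\right)$, then $n_{X,j}$ is the coefficient of $q^c y^r$ in $\Phi$.
\end{cor}

The corollary applies in every dimension to all polarizations with $(H,H) \leq 8$. For example, if $H$ has square $2$ and divisibility $1$, then $n_{X,j}$ is the coefficient of $q^{n-1}y^0$. Some values are collected in Table~\ref{Table}.

The Fano variety of lines has lattice $A_2$. Theorem~\ref{ThmB} thus extends \cite[Thm.~1.3, Prop.~1.4]{NO} to all families with this lattice, which have $n = a^2 + ab + b^2 + 1$ for coprime $a,b$. In each of them $M_{1,0}(X,\beta)$ is a smooth curve of genus $631$ and of degree $3780$ over the $j$-line.

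\begin{table}[t]
{\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|r|}
\hline
$\dim X$ & $(H,H)$ & $\mathrm{div}(H)$ & model & $n_{X,j}$ \\
\hline
$4$ & $2$ & $1$ & double EPW sextic & $23760$ \\
$4$ & $22$ & $2$ & Debarre--Voisin fourfold & $2396520$ \\
$6$ & $2$ & $1$ & & $470880$ \\
$6$ & $4$ & $2$ & EPW cube & $23760$ \\
$8$ & $2$ & $1$ & & $6629040$ \\
$8$ & $2$ & $2$ & LLSvS eightfold & $3780$ \\
$16$ & $42$ & $14$ & & $3780$ \\
\hline
\end{tabular}}
\medskip
\caption{Elliptic curves for very general $X$ and general $j$.}
\label{Table}
\end{table}

We do not prove the conjecture for lattices of minimum greater than $8$. The bound $n \leq 5$ is used only in Proposition~\ref{PropK3}, a statement on hyperplane sections of K3 surfaces of genus $n$. We also do not exclude components of $M_{1,0}(X,\beta)$ on which $j$ is constant. These do not affect the count.

\subsection{Method}
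To prove Theorem~\ref{ThmA} we specialize $X$ to a Lagrangian fibration over $\BP^n$ on which $\beta$ has degree one. This is modeled on the use of elliptic K3 surfaces by Bryan--Leung \cite{BL} and Chen \cite{Chen}. The limit curves are non-reduced and move in families of excess dimension. We control them by showing that the action variables of the fibration extend to the deformation as multivalued formal functions. The extension uses the description of holomorphic symplectic structures by closed $2$-forms and Moser's argument, as in \cite{SV}. On an elliptic curve these functions behave like the Weierstra{\ss} $\zeta$-function, much as for the tangential covers of \cite{TV}. Rigidity then follows from the residue theorem.

For Theorem~\ref{ThmB} we view a map from $E$ to a moduli space of objects on a K3 surface $S$ as an object on $S \times E$, following Nesterov \cite{Nes}, and apply the Fourier--Mukai transform of $E$. The corresponding symmetry of virtual counts is familiar from the Igusa cusp form \cite{DVV, OP, OS}. These counts include objects that are not maps. We show that in minimal degree the transform sends maps to maps.

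\subsection{Plan of the paper}
Section~\ref{Sec_K3} concerns curves on K3 surfaces. In Section~\ref{Sec_Lag} we construct the degeneration and extend the action variables. Theorem~\ref{ThmA} is proved in Section~\ref{Sec_limits}. Section~\ref{Sec_duality} contains the proof of Theorem~\ref{ThmB} and is independent of the rest.

\subsection{Conventions}
We work over $\BC$. The normalization and the smooth locus of a curve $C$ are denoted by $\tilde C$ and $C^{\circ}$. We write $dw$ for a non-zero invariant differential on a genus one curve.

\section{Curves on K3 surfaces} \label{Sec_K3}
\subsection{Overview}
Let $2 \leq n \leq 5$ and let $\CS$ be the space of equations of smooth K3 surfaces of genus $n$. These are sextics in $\BP(1,1,1,3)$, quartics, and complete intersections of type $(2,3)$ and $(2,2,2)$ respectively. For $S \in \CS$ put $L = \CO_S(1)$ and $B = |L| \cong \BP^n$.

Let $C \in B$ be integral. Then $T_{B,C} = H^0(\omega_C)$, and a non-zero $\eta \in H^0(\omega_C)$ determines a pencil $\ell_{\eta} \subset B$ through $C$. A cycle $\gamma \in H_1(C^{\circ},\BZ)$ extends to the nearby curves. Integrating the $2$-form of $S$ over the tube that it traces gives a function $a_{\gamma}$ near $C$ with
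\[ a_{\gamma}(C) = 0, \qquad da_{\gamma}(\eta) = \int_{\gamma} \eta. \]
These functions form a germ $a : (B,C) \to H^1(C^{\circ},\BC)$. Let $a'$ and $a''$ be its first and second derivatives at $C$.

Let $\varphi : \tilde C \to E$ be a non-constant map to an elliptic curve and put $\eta = \varphi^{\ast}dw$. We call $\varphi$ \emph{good} if the following hold.
\begin{enumerate}
\item[(i)] $C$ is nodal, and $2\varphi(p) \neq 2\varphi(p')$ for the two points $p,p'$ over each node.
\item[(ii)] The zeros of $\eta$ on $\tilde C$ are simple and do not lie over nodes.
\item[(iii)] The other members of $\ell_{\eta}$ are nodal, and smooth at the base points.
\end{enumerate}
The \emph{corank} of a good map is the dimension of
\[ \{ u \in H^0(\omega_{\tilde C}) \mid a''(\eta,u) \in \mathrm{Im}(a') \}. \]

If $\gamma$ is the vanishing cycle of a node, then $a_{\gamma}$ is an equation of the corresponding branch of the discriminant. For good $\varphi$ we have
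\begin{equation} \label{orders}
\mathrm{ord}(a_{\gamma}|_{\ell_{\eta}}) =
\begin{cases} 2 & \text{for a node of } C, \\ 1 & \text{for a node of another member.} \end{cases}
\end{equation}
Indeed, the pencil has leading terms $xy + \lambda(x+y)$ in the first case and $xy + \lambda$ in the second.

\begin{prop} \label{PropK3}
Fix an elliptic curve $E_0$. There exists $S \in \CS$ with $\Pic(S) = \BZ L$ and the following properties.
\begin{enumerate}
\item[a)] For every $C \in B$ the map $a' : H^0(\omega_C) \to H^1(C^{\circ},\BC)$ is injective.
\item[b)] Only countably many pairs $(C,\eta)$ with $\eta \neq 0$ have all periods in $\BZ$.
\item[c)] For all but countably many $C$, every non-constant map from $\tilde C$ to an elliptic curve is good of corank at most $1$.
\item[d)] For every $C$, every non-constant map $\tilde C \to E_0$ is good of corank $0$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{PropK3}}
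We show that each condition holds outside a subset of $\CS$ of measure zero. Put $N = \dim \CS$. Let $\CP$ be the space of pairs $(S,C)$ with $C$ integral, which has dimension $N+n$.

The classifying map from $\CP$ to the versal deformation of $C$ is a submersion. Indeed, since $\omega_C = \CO_C(1)$, every deformation of $C$ is a complete intersection of the same type, and a deformation of its equations lifts to one of the equations of $S$. Plane curve singularities which are not of type ADE occur in codimension at least $8$, so we may disregard them. An equisingular stratum of ADE curves is smooth of codimension
\[ \mu = 2\delta - \sum_p (r_p - 1). \]
Here $r_p$ is the number of branches at $p$, and $h = n - \delta$ is the genus of $\tilde C$.

Over such a stratum consider the triples $(S,C,\eta)$ with $0 \neq \eta \in H^0(\omega_C)$. The class $a'(\eta)$ lies in the subspace $V \subset H^1(C^{\circ},\BC)$ where the residues at each singular point add up to zero. We have $\dim V = 2n - \mu$.

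We claim that the local period map $(S,C,\eta) \mapsto a'(\eta) \in V$ is a submersion. By varying $\eta$ we obtain all residues and all of $H^{1,0}(\tilde C)$. Next deform $C$ by regluing small discs in $C^{\circ}$, with Kodaira--Spencer class $\kappa$, and keep the polar parts of $\eta$ fixed. The derivative of the periods then lies in $H^1(\tilde C,\BC)$ and has $(0,1)$-part $\kappa \cdot \eta \in H^1(\CO_{\tilde C})$. Since $\eta \neq 0$, this part is arbitrary. The claim follows. The same argument applies to the period map of holomorphic forms on $\tilde C$, with target $H^1(\tilde C,\BC)$. Hence the triples with prescribed periods form a manifold of dimension
\begin{equation} \label{dims}
N \ \text{ for } \eta \in H^0(\omega_C), \qquad N + \delta - \mu \ \text{ for } \eta \in H^0(\omega_{\tilde C}).
\end{equation}

The triples with zero periods are invariant under scaling of $\eta$. Their image in $\CS$ therefore has measure zero, which gives (a). Part (b) follows from \eqref{dims} and Sard's theorem.

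A map $\tilde C \to \BC/(\BZ + \tau\BZ)$ corresponds to a holomorphic form with class $m + \tau m'$, where $m,m' \in H^1(\tilde C,\BZ)$. Fix $m$ and $m'$. By \eqref{dims} these triples form a manifold $Z_{\tau}$ of dimension $N + \delta - \mu$, and as $\tau$ varies they form a manifold $Z$ of one more dimension. If $C$ is not nodal, then $\mu > \delta$.

If $C$ is nodal, then $\mu = \delta$ and the good maps are dense in $Z_{\tau}$. Indeed, (i) and (ii) are achieved by moving the branch points of $\varphi$ and the points $p,p'$. Condition (ii) implies that the other members of the pencil are smooth at the base points. For the rest of (iii) write $C = \{x_0 = 0\}$ and $\ell_{\eta} = \langle x_0, x_1 \rangle$. We need $x_1$ to be a Morse function on the affine part $x_0 = 1$ of $S$. Add affine linear functions $l_k$ to the affine equations $g_k$ of $S$. This does not change $(C,\varphi)$. The critical points of $x_1$ are the solutions of
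\[ g_k + l_k = 0, \qquad dx_1 = \sum_k \nu_k \, d(g_k + l_k). \]
Since $\nu \neq 0$, these equations are submersive in the variables $(x,\nu,l)$. Hence their solutions are non-degenerate for general $l$.

We conclude that the maps which are not good form a locus of dimension less than $N$ for fixed $\tau$, and at most $N$ for varying $\tau$. Finally, the corank is the dimension of the tangent space to the fiber of $Z_{\tau} \to \CS$. Sard's theorem for $Z \to \CS$ and $Z_{\tau} \to \CS$ now gives (c) and (d). \qed

\section{Deforming a Lagrangian fibration} \label{Sec_Lag}
\subsection{The family}
Fix $E_0$, a surface $S$ as in Proposition~\ref{PropK3}, and a Gram matrix \eqref{Gram}. The Mukai vectors
\[ \bv = (0,L,-r), \qquad \bw = (1,0,-c) \]
have this Gram matrix. The moduli space $X_0$ of stable sheaves of class $\bv$ is a relative compactified Jacobian, with Lagrangian fibration $\pi : X_0 \to B$. In $H^2(X_0,\BZ) = \bv^{\perp}$ the class $\sff = \pi^{\ast}\CO(1)$ is $\pm(0,0,1)$. Hence $\beta = \pm(\bw,-)$ satisfies
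\[ \sff \cdot \beta = 1 \]
for a suitable sign. Let $\se = (\sff,-) \in H_2(X_0,\BZ)$. Every curve in a fiber of $\pi$ has class in $\BQ\se$, since $X_0$ has Picard rank $2$. The same holds for every $2$-cycle in a smooth fiber \cite{Mat2}.

Let $\CX \to \Delta$ be the deformation of $X_0$ over a small disc in the Hodge locus of $\beta$. We choose the disc transverse to the Hodge locus of $\sff$ and otherwise very general. Its very general fiber is then a very general polarized variety with invariants \eqref{Gram}. Let $\sigma_t$ be a relative symplectic form and let $A$ be an ample line bundle on $X_0$. By transversality we can choose the coordinate $t$ on $\Delta$ such that
\begin{equation} \label{coordinate}
\int_{\se} \sigma_t = t \, (A \cdot \se).
\end{equation}

\subsection{Action variables}
Let $W \subset B$ be a small ball around a curve $C$ and put $U = \pi^{-1}(W)$. Let $\FU$ be the formal completion of $\CX$ along $U$.

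The relative Jacobian acts on $U$ and has Lie algebra $\Omega_W$. The forms $da_{\gamma}$ lie in the kernel of its exponential map. So the compact torus $K = H_1(C^{\circ},\BR/\BZ)$ acts on $U$. It preserves $\sigma_0$, and after scaling $\sigma_t$ the circle $\gamma$ has Hamiltonian $a_{\gamma} \circ \pi$. For a loop $b$ in $U$, let $n_{\gamma}(b) \in \BZ$ be the degree of $A$ on the torus swept out by $b$ under this circle.

\begin{lemma} \label{Lemma_action}
The action of $K$ extends to $\FU$, preserving $t$ and $\sigma_t$. The function $a_{\gamma} \circ \pi$ extends to a multivalued Hamiltonian $z_{\gamma}$ on $\FU$. Its additive monodromy along $b$ is $t\, n_{\gamma}(b)$.
\end{lemma}
\begin{proof}
Trivialize $\CX$ smoothly and expand $\sigma_t = \sum_k t^k \sigma_k$, discarding the terms involving $\bar t$. The $\sigma_k$ are closed complex $2$-forms and $\sigma_t^{n+1} = 0$. The sheaf $\CO_{\FU}$ consists of the series in $C^{\infty}_U[[t]]$ which are annihilated by the kernel of $\sigma_t$. It suffices to make $\sigma_t$ invariant by a formal change of coordinates.

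Suppose that $\sigma_0, \ldots, \sigma_{k-1}$ are invariant. Since $K$ is connected, $\sigma_k$ differs from its average by an exact form $d\nu$, and we may take $\nu$ of average zero. The coefficient of $t^k$ in $\sigma_t^{n+1} = 0$ shows that $\sigma_0^n \wedge d\nu = 0$. This means $\bar\partial \nu^{0,1} = 0$.

On a smooth fiber $K$ acts by translations, so there the Dolbeault class of $\nu^{0,1}$ equals that of its average and vanishes. The sheaf $R^1\pi_{\ast}\CO$ is locally free \cite{Mat1}. Hence the class vanishes in $H^1(U,\CO) = H^0(W,R^1\pi_{\ast}\CO)$, and $\nu^{0,1} = \bar\partial g$. The form $\nu - dg$ has type $(1,0)$, so it equals $\iota_Y \sigma_0$ for a smooth complex vector field $Y$. Applying $\exp(-t^k \mathrm{Lie}_Y)$ replaces $\sigma_k$ by its average. These operations converge $t$-adically.

Now contract $\sigma_t$ with the generator of the circle $\gamma$. The result is a closed $1$-form which annihilates the kernel of $\sigma_t$. Its local primitives $z_{\gamma}$ therefore lie in $\CO_{\FU}$. Its period along $b$ is the integral of $\sigma_t$ over the torus swept out by $b$. As $\pi$ has a section over $W$, we can move $b$ into a smooth fiber. The torus then has class in $\BQ\se$, and we conclude by \eqref{coordinate}.
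\end{proof}

\subsection{Nodal fibers}
Assume that $C$ has $\delta \geq 0$ nodes and no other singularities. We recall the structure of $U$, see \cite{Mum, OdS} and also \cite{HO}. There is a $\BZ^{\delta}$-cover $\hat U \to U$ and a map
\[ \rho : \hat U \to Q \]
to a smooth family of complex tori $Q \to W$ with central fiber $\Jac(\tilde C)$. Locally over $Q$, the space $\hat U$ is a fiber product of infinite chains, one for each node. The chain of a node with vanishing cycle $\gamma$ has charts
\[ x_k y_k = a_{\gamma} \quad (k \in \BZ), \qquad \text{glued by } \ y_k x_{k+1} = 1. \]
The circle $\gamma$ acts with weight $1$ on $x_k$ and weight $-1$ on $y_k$. Globally the $x_k$ are sections of a line bundle pulled back from $Q$. Its restriction to $\Jac(\tilde C)$ is the degree zero bundle corresponding to $p - p'$, where $p,p'$ lie over the node. Let $\hat\FU \to \FU$ be the induced cover.

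\begin{lemma} \label{Lemma_chain}
The map $\rho$ extends to $\rho : \hat\FU \to \FQ$, where $\FQ$ is a formal deformation of $Q$. For each node, $z = z_{\gamma}$ is a single-valued function on $\FQ$. Near any compact subset of $\hat U$ there are sections $x$ of $\rho^{\ast}\CL$ and $y$ of $\rho^{\ast}\CL^{-1}$, with $\CL$ a line bundle on $\FQ$, which extend some $x_k$ and $y_l$ and satisfy
\begin{equation} \label{xy}
xy = \prod_{i=k}^{l} (z - c_i).
\end{equation}
Here $c_i \in t\BC[[t]]$, and $c_i - c_{i'}$ is a non-zero constant multiple of $t$ for $i \neq i'$.
\end{lemma}
\begin{proof}
Consider the torus generated by the vanishing cycles. Over a small Stein subset of $Q$ the charts and their overlaps are Stein, and taking weight spaces is exact. By Nakayama's lemma the invariant functions on all charts agree and define a flat deformation $\FQ$. Likewise the functions of weight $1$, respectively $-1$, for one circle and weight $0$ for the others are generated over $\CO_{\FQ}$ by a lift of $x_k$, respectively $y_k$.

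The group $H_1(\hat U)$ is generated by loops fixed by the torus. So $z$ is single-valued by Lemma~\ref{Lemma_action}, and it is invariant. It takes a constant value $c_k$ on the fixed locus $x_k = y_k = 0$. Hence $z - c_k$ is a unit multiple of $x_k y_k$. Starting from $x_0$, we can normalize the lifts so that $x_k y_k = z - c_k$ and $y_k x_{k+1} = 1$. Then $x_k$ and $y_l$ are regular on all charts with index between $k$ and $l$, and \eqref{xy} holds there.

A path between two consecutive fixed loci sweeps out a rational curve in the fiber. Its class is a non-zero multiple of $\se$, independent of $k$. The difference $c_{k+1} - c_k$ is the integral of $\sigma_t$ over this class.
\end{proof}

\section{Limits of curves} \label{Sec_limits}
\subsection{Arcs}
The fibers of $\CX$ are K\"ahler, so the relative spaces of stable maps are proper over $\Delta$. By an \emph{arc} we mean a family of stable maps $f : \CC \to \CX$ of class $\beta$ and genus $0$ or $1$, over a disc with coordinate $s$, where $t$ is a power of $s$ and the domain is smooth for $s \neq 0$. We use the $s$-adic absolute value on $\overline{\BC((s))}$ and the corresponding $O$-notation. A section with $s$ inverted is \emph{integral} if it is regular without inverting $s$.

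Since $\sff \cdot \beta = 1$, exactly one component $R$ of the central fiber is not contracted by $\pi f$. It maps isomorphically onto a line $\ell \subset B$. Each connected component of the remaining curve maps to one fiber of $\pi$, and so meets $R$ in a single point.

We contract the central fiber to obtain a simpler model $\CC'$. In genus $0$ we keep only $R$, so that $\CC'$ is a product. In genus $1$ the curve $R$ lies in a tree attached to the \emph{core}, which is a smooth elliptic curve or a cycle of rational curves. We keep $R$ and the component of the core to which this tree is attached. The central fiber of $\CC'$ is then $E \cup R$ with $E$ smooth or nodal. Contracting $R$ as well gives a Weierstra{\ss} family $\CE$, whose zero section we choose through a general point of $R$. Let $w$ be the primitive of $dw$ along the zero section. Then $\CC'$ is the blow-up of $\CE$ in an ideal $(w,\eps)$, where $\eps$ is a power of $s$. The function
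\[ \lambda = \eps / w \]
is a coordinate on $R$, and $E$ is attached at $\lambda = 0$.

For a point $\lambda_0 \in R = \ell$ let $D \subset R$ be a small disc around it. Let $\FD$ be the formal completion of $\CC'$ along $D$, or along $D \cup E$ if $E$ is attached at $\lambda_0$. Let $\FU$ be as in Section~\ref{Sec_Lag}, for the curve given by $\lambda_0$. Functions on $\FU$ pull back to $\CC$ and descend to $\FD$. The same holds for the $z_{\gamma}$, because the contracted curves are simply connected.

We will repeatedly use a maximum principle.

\begin{lemma} \label{Lemma_max}
Let $\mathcal{V}$ be a vector bundle on $\FD$ whose restriction to $E$, if present, is an iterated extension of trivial bundles. A section of $\mathcal{V}[1/s]$ which is integral on $D \setminus \{\lambda_0\}$ is integral.
\end{lemma}
\begin{proof}
Otherwise multiply it by the least power of $s$ which makes it integral. The reduction vanishes on $D$. It then vanishes at a point of $E$, and so on all of $E$. This is a contradiction.
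\end{proof}

\subsection{Rational curves}
\begin{prop} \label{Prop_rational}
The general member of an arc of genus $0$ is an immersion.
\end{prop}
\begin{proof}
Otherwise, after base change, there is a section of critical points. Let $\lambda_0$ be its limit in $R$ and let $\lambda$ be a local coordinate. By Proposition~\ref{PropK3}(a) some $a_{\gamma}|_{\ell}$ has non-zero derivative at $\lambda_0$. Then $\partial z_{\gamma}/\partial\lambda$ is a unit near $\lambda_0$ which vanishes along the section. This is impossible.
\end{proof}

\subsection{The direction of the line}
From now on the arc has genus $1$. Let $C \in \ell$ be the curve at $\lambda = 0$ and let $\eta = \partial_{\lambda} \in H^0(\omega_C)$, so that $\ell = \ell_{\eta}$.

\begin{prop} \label{Prop_direction}
We have $|\eps| = |t|$, and some $n_{\gamma}$ is non-zero on the core. If $E$ is nodal, a non-zero multiple of $\eta$ has integer periods. If $E$ is smooth, $\eta$ is a multiple of $\varphi^{\ast}dw$ for a non-constant map $\varphi : \tilde C \to E$.
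\end{prop}
\begin{proof}
View $n_{\gamma}$ as a class in $H^1(E,\BZ)$. On the punctured disc write $z_{\gamma} = \sum_k \alpha_k \lambda^k$. By Lemma~\ref{Lemma_action} this series is a \v{C}ech representative of the image of $t\,n_{\gamma}$ in $H^1(\CC',\CO)$, for the cover by $\FD$ and $R \setminus \{0\}$. We pair it with $dw = -\eps\, d\lambda/\lambda^2$ by Serre duality. Up to a universal constant we get
\begin{equation} \label{reciprocity}
\eps\, \alpha_1 = t \, \langle n_{\gamma}, dw \rangle, \qquad \alpha_1 \equiv \int_{\gamma} \eta \mod s.
\end{equation}
The map $H^1(E,\BZ) \to H^1(E,\CO)$ is injective. So $\langle n_{\gamma}, dw \rangle$ is a unit if $n_{\gamma} \neq 0$, and is zero otherwise. By Proposition~\ref{PropK3}(a) the coefficient $\alpha_1$ is a unit for some $\gamma$. This proves the first sentence.

Moreover, the periods of $\eta$ are proportional to the reductions of $\langle n_{\gamma}, dw \rangle$. For nodal $E$ we are done, since $H^1(E,\BZ) = \BZ$. For smooth $E$ consider
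\[ \chi : \Pic^0(C) \to \Pic^0(E), \qquad g \mapsto f^{\ast}(g^{\ast}A \otimes A^{-1}). \]
This morphism preserves the origin, so it is a homomorphism and factors through $\Jac(\tilde C)$. On fundamental groups it sends $\gamma$ to $\pm n_{\gamma}$. The cycles $\gamma$ span the Lie algebra $H^0(\omega_C)^{\vee}$, so $\eta$ is proportional to $d\chi$. We take for $\varphi$ the composition of $\chi$ with the Abel--Jacobi map.
\end{proof}

\subsection{Infinitesimal deformations}
\begin{prop} \label{Prop_tangent}
Assume that $E$ is smooth and that all non-constant maps $\tilde C \to E$ are good. Then the general member of the arc satisfies
\[ h^0(f^{\ast}T_{X_t}) \leq 1 + \mathrm{corank}(\varphi). \]
\end{prop}
\begin{proof}
Consider the sections $\xi$ of $f^{\ast}T_{\CX/\Delta}[1/s]$ which are integral at the general point of $R$. Their reductions $\bar\xi$ are meromorphic sections of $T_{X_0}|_R$. They form a vector space whose dimension is the number $h^0$ that we have to bound. Put $u = d\pi(\bar\xi)$, a meromorphic section of $T_B|_{\ell}$. We first restrict the possible $u$, and then show that $u$ determines $\bar\xi$.

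\medskip \noindent \emph{Step 1: The section $u$.}
Near any $\lambda_0$ the function $dz_{\gamma}(\xi)$ is single-valued. It is integral by Lemma~\ref{Lemma_max} and reduces to $da_{\gamma}(u)$. By Proposition~\ref{PropK3}(a) the section $u$ is regular on $\ell$.

Now take $\lambda_0 = 0$. For $k \geq 2$ let $\wp_k = w^{-k} + O(w)$ be the function on $\CE$ with this expansion and no other pole. Every integral function $g$ on $\FD$ has the form
\begin{equation} \label{expansion}
g = g_0 + \sum_{k \geq 2} g_k\, \eps^k \wp_k, \qquad g_k \in \BC[[s]].
\end{equation}
Indeed, near the node write $g$ as a series in $\lambda$ plus a series in $w$, and let $g_k$ be the coefficient of $\lambda^k$. After subtracting the sum in \eqref{expansion} we obtain a function on $\CE$ with at most one simple pole, hence a constant.

In particular, the reduction of $g$ on $D$ has no linear term. For $g = dz_{\gamma}(\xi)$ this says
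\begin{equation} \label{nolinear}
a''(\eta, u(0)) + a'(u'(0)) = 0.
\end{equation}

\medskip \noindent \emph{Step 2: The logarithmic derivative.}
Let $\lambda_0$ be arbitrary. All members of $\ell$ are nodal, so Lemma~\ref{Lemma_chain} applies. The part of the curve over $D$ lifts to $\hat\FU$. For $E$ this holds because the induced $\BZ^{\delta}$-cover of $E$ has compact components. As $Q$ contains no rational curves, we obtain a map $\FD \to \FQ$. The restriction of $T_Q$ to a fiber of $Q$ is an extension of trivial bundles. Hence $d\rho(\xi)$ is integral by Lemma~\ref{Lemma_max}.

Fix a node, pull back $x,y,z$ to $\FD$, and put
\[ \dot z = dz(\xi), \qquad \psi = dx(\xi)/x. \]
The function $\psi$ depends on a local trivialization of $\CL$. Since $d\rho(\xi)$ is integral, different choices differ by integral functions. Let $P$ be a zero of $x$ on the generic fiber of $\FD$ at which the right hand side of \eqref{xy} has a simple zero. Then $y(P) \neq 0$, and by \eqref{xy} the covectors $dx$ and $dz$ on $\hat\FU$ are proportional at $f(P)$. So $\psi$ has at most a simple pole at $P$, and for any local coordinate $\zeta$
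\begin{equation} \label{residue}
\Res_P (\psi \, d\zeta) = \frac{\dot z(P)}{(\partial z/\partial \zeta)(P)}.
\end{equation}

\medskip \noindent \emph{Step 3: The zeros of $x$ for $\lambda_0 = 0$.}
The map $E \to \Jac(\tilde C)$ induced by $\rho$ is not constant. Otherwise $E$ would map to a fiber of $\rho$, which is simply connected, against Proposition~\ref{Prop_direction}. The dual homomorphism defines a non-constant map $\tilde C \to \Pic^0(E) \cong E$, which is good by assumption. Condition (i) then says that $\CL^2|_E$ is non-trivial.

Expand $z = z_0 + z_2 \eps^2 \wp_2 + \cdots$ as in \eqref{expansion}. By \eqref{orders} the coefficient $z_2$ is a unit. Therefore
\begin{equation} \label{sizes}
\begin{aligned}
& z - z_0 = z_2 \eps^2 \wp_2 + O(\eps^3) && \text{over } E \setminus \{0\}, \\
& |z - z_0| = |\lambda|^2, \quad |\partial z/\partial\lambda| = |\lambda| && \text{for } |\eps| < |\lambda| < 1.
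\end{aligned}
\end{equation}
Recall that $|c_i - c_{i'}| = |t| = |\eps|$. So at most one index $i_0$ has $c_{i_0} - z_0 = O(\eps^2)$. Only for this index can $z - c_i$ vanish over $E \setminus \{0\}$, and its zeros then reduce to a divisor $(w_1) + (-w_1)$.

The leading term of $x$ along $E$ is a meromorphic section of the degree zero bundle $\CL|_E$. By \eqref{xy} its divisor away from $0$ is contained in $(w_1) + (-w_1)$. As $\CL^2|_E$ is non-trivial, this divisor is a single point which is not $2$-torsion. Thus $i_0$ exists and $x$ has exactly one zero $P_1$ over $E \setminus \{0\}$. Every other zero $P$ has $z(P) = c_i$ with $i \neq i_0$. From \eqref{sizes} and $\partial_w = -(\lambda^2/\eps)\,\partial_{\lambda}$ we find
\begin{equation} \label{derivatives}
\Big| \frac{\partial z}{\partial w}(P_1) \Big| = |t|^2, \qquad
|\lambda(P)| = \Big| \frac{\partial z}{\partial \lambda}(P) \Big| = \Big| \frac{\partial z}{\partial w}(P) \Big| = |t|^{1/2}.
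\end{equation}
In particular \eqref{residue} applies at all zeros of $x$.

\medskip \noindent \emph{Step 4: The residue theorem for $\lambda_0 = 0$.}
Let $\omega$ be a regular differential on the generic fiber of $\FD$, and let $\|\omega\|$ be its norm over $E \setminus \{0\}$. Write $\Res_D$ for the coefficient of $d\lambda/\lambda$ on the punctured disc. We can represent $\psi$ by one function near $D$ and another over $E \setminus \{0\}$, with integral difference. The residue theorem on the two pieces gives
\begin{equation} \label{resthm}
\Big| \Res_D(\psi\omega) - \Res_{P_1}(\psi\omega) - \sum_{P \neq P_1} \Res_P(\psi\omega) \Big| \leq \|\omega\|.
\end{equation}
Note that $\psi$ is integral on the punctured disc, where $x$ is a unit.

Let $d_0$ be the constant term of $\dot z$ in \eqref{expansion}. Then $\dot z(P_1) = d_0 + O(t^2)$ and $\dot z(P) = d_0 + O(t)$. Taking $\omega = dw$ and using \eqref{residue} and \eqref{derivatives}, we obtain
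\[ |d_0 + O(t^2)| \cdot |t|^{-2} \leq \max\big( 1, \, |d_0| \cdot |t|^{-1/2} \big). \]
This forces $d_0 = O(t^2)$. The reduction of $d_0$ is the period of $u(0)$ along the vanishing cycle. As the node was arbitrary, we conclude that
\begin{equation} \label{adjoint}
u(0) \in H^0(\omega_{\tilde C}).
\end{equation}

It also follows that $\Res_{P_1}(\psi\,dw) = O(1)$ and $\Res_P(\psi\,d\lambda) = O(t^{1/2})$. Now take $\omega = \eps^{k-1}\wp_k\,dw$ with $k \geq 2$. We have $\|\omega\| \leq |\eps|$. For $|\lambda| > |\eps|$ the form is a multiple of $d\lambda$ by a function of norm at most $1$, and on $D$ it reduces to $-\lambda^{k-2}d\lambda$. So \eqref{resthm} gives $\Res_0(\bar\psi\,\lambda^{k-2}d\lambda) = 0$ for all $k \geq 2$. Hence the reduction $\bar\psi$ is regular at $\lambda = 0$.

\medskip \noindent \emph{Step 5: Conclusion.}
By \eqref{nolinear} and \eqref{adjoint} the value $u(0)$ lies in a space of dimension $\mathrm{corank}(\varphi)$, and it determines $u'(0)$. Since $T_B|_{\ell} = \CO(2) \oplus \CO(1)^{n-1}$, the sections vanishing to second order at $0$ form a line. So the possible $u$ form a space of dimension at most $1 + \mathrm{corank}(\varphi)$.

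Suppose that $u = 0$. Then $\bar\xi$ is vertical, so it is a meromorphic section of $\Omega_B|_{\ell}$, the Lie algebra of the relative Jacobian. Near $\lambda_0$ this Lie algebra is an extension of that of $Q/W$ by one line for each node. The coordinates of $\bar\xi$ are the reductions of $d\rho(\xi)$ and of the functions $\psi$. The former is regular by Step 2. The latter are regular at $0$ by Step 4.

For $\lambda_0 \neq 0$ the derivative $\partial z/\partial\lambda$ is a unit by \eqref{orders}, and $\dot z \equiv 0$ modulo $s$ since $u = 0$. So the polar parts of $\psi$ reduce to zero by \eqref{residue}. After subtracting them, Lemma~\ref{Lemma_max} shows that $\bar\psi$ is regular at $\lambda_0$. Hence $\bar\xi \in H^0(\ell, \Omega_B|_{\ell}) = 0$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmA}}
We may take for $X$ a very general fiber of $\CX$. If such fibers contained non-immersed rational curves of class $\beta$, then by properness there would be an arc of them. So (a) follows from Proposition~\ref{Prop_rational}.

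In the same way, Propositions~\ref{PropK3}(d) and~\ref{Prop_tangent} show that all maps $E_0 \to X$ of class $\beta$ are rigid. A stable map with a contracted elliptic tail can be smoothed only if its rational component fails to be immersed at the node, see \cite{Pan} and \cite[Sec.~2.1]{NO}. Since $\beta$ is irreducible, (a) implies that $j : M_{1,0}(X,\beta) \to \mathbb{A}^1$ is proper. The non-rigid maps form a closed subset. Its image is closed and misses $j(E_0)$, so it is finite.

The proof of \eqref{count} in \cite[Sec.~2.1]{NO} uses its hypotheses only through two facts: the rational curves are immersed, and the maps from a general elliptic curve are, up to translation, isolated reduced points. We have just proved both. This gives (b).

For (c) recall that every component of $M_{1,0}(X,\beta)$ has at least the expected dimension $1$. Suppose that one has dimension at least $2$. Let $\CN$ be the corresponding component of the relative space $\Mbar_{1,0}(\CX/\Delta,\beta)$. By (b) the image of $(t,j) : \CN \to \Delta \times \BP^1$ is a curve. So $j$ is locally constant on each fiber $\CN_t$, and all maps in $\CN$ with smooth domain have $h^0(f^{\ast}T_{X_t}) \geq 3$.

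Every point of $\CN_0$ is the limit of an arc in $\CN$. By Propositions~\ref{Prop_direction} and~\ref{Prop_tangent}, its line $\ell_{\eta}$ comes either from a pair as in Proposition~\ref{PropK3}(b), or from a map $\varphi$ on one of the exceptional curves in Proposition~\ref{PropK3}(c). Hence only countably many lines occur.

On the other hand, for very general $t$ choose a curve in $\CN_t$ whose general point has smooth domain. Its members sweep out a surface $\Sigma_t \subset X_t$, which is dominated by a product $\Gamma \times E'$ of a curve and an elliptic curve. The Hodge structure $T = H^{\perp} \subset H^2(X_t,\BQ)$ has Hodge group $\mathrm{SO}(T)$. Therefore $T \otimes H^1(E')^{\vee}$ is irreducible. It has a component of type $(2,-1)$, so it admits no non-zero map to $H^1(\Gamma)$. Thus $T$ pulls back to zero on a resolution of $\Sigma_t$. Since $(\sff,H) \neq 0$, we obtain
\[ \sff^2 \cdot [\Sigma_t] = \frac{(\sff,H)^2}{(H,H)^2}\, H^2 \cdot [\Sigma_t] > 0. \]
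There are countably many homology classes, so by properness of the relative cycle space one of the $\Sigma_t$ specializes, inside the locus swept out by $\CN$, to an effective cycle $\Sigma_0$ on $X_0$. As $\sff^2 \cdot [\Sigma_0] > 0$, the image $\pi(\Sigma_0)$ contains a surface. This surface is covered by countably many lines, a contradiction. \qed

\section{Duality} \label{Sec_duality}
\subsection{Overview}
Let $S$ be any projective K3 surface with algebraic Mukai lattice $N(S)$. Let $\Lambda \subset N(S)$ be a primitive positive definite sublattice of rank $2$. We write $\bu_{\Lambda}$ for the orthogonal projection of $\bu$ to $\Lambda_{\BR}$. For $m > 0$ we say that $\Lambda$ is \emph{$m$-isolated} if
\[ \bu \in N(S), \quad \bu^2 \geq -2, \quad \bu_{\Lambda}^2 \leq m \qquad \Longrightarrow \qquad \bu \in \Lambda. \]
In this case no $(-2)$-class is orthogonal to $\Lambda$. By \cite{Br} there is a stability condition $(Z,\CP)$ in the distinguished component whose central charge is the projection to $\Lambda_{\BR} \cong \BC$.

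Let $\bv \in \Lambda$ be primitive with $\bv^2 \leq m$. The stable factors of a semistable object of class $\bv$ have classes in $\Lambda$ on the ray of $\bv$, so the object is stable. By \cite{BM} the moduli space $M(\bv)$ is a projective hyper-K\"ahler variety of $K3^{[n]}$-type with $H^2(M(\bv),\BZ) = \bv^{\perp}$, and a generator of $\bv^{\perp} \cap \Lambda$ is ample. Its invariants in the sense of Section~\ref{Subsec_intro_duality} are $(\Lambda,\bv)$.

Complete $\bv$ to a basis $(\bv,\bw)$ of $\Lambda$ such that $Z(\bv)/Z(\bw)$ lies in the upper half plane. We call such a basis \emph{oriented}. A map $f : E \to M(\bv)$ is given by an object $F \in D^b(S \times E)$ with stable fibers $F_x$, unique up to line bundles on $E$ and even shifts. Let $p$ be the projection to $S$. By Grothendieck--Riemann--Roch the class $f_{\ast}[E]$ is, up to sign, the pairing with the Mukai vector of $Rp_{\ast}F$. So $f$ has class $\beta$ if and only if this vector lies in $\pm\bw + \BZ\bv$.

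\subsection{The transform is stable}
\begin{prop} \label{Prop_stable}
Assume that $\Lambda$ is $m$-isolated, with $m$ large in terms of the Gram matrix of $(\bv,\bw)$. Let $F$ define a map of class $\beta$. Then $Rp_{\ast}F$ has class $\bw$ after a twist by a line bundle on $E$. With this normalization, $Rp_{\ast}(F \otimes P)$ is stable for all $P \in \Pic^0(E)$.
\end{prop}
\begin{proof}
Using the action of $\widetilde{\mathrm{GL}}{}_2^+(\BR)$ we arrange that $Z(\bv) = -1$, $Z(\bw) = i$ and $F_x \in \CP(1)$. On the heart $\CP((0,1])$ we call $\mathrm{Im}\,Z$ the rank and $-\mathrm{Re}\,Z$ the degree, and we call the objects of $\CP(1)$ torsion. Ranks lie in $\frac{1}{d}\BZ$, where $d = \det\Lambda$. For a line bundle $P$ of any degree put $G(P) = Rp_{\ast}(F \otimes P)$.

\medskip \noindent \emph{Step 1: $G(P)$ lies in $\CP((0,1))$.}
Let $A$ be stable of phase at least $1$. The complex $R\mathrm{Hom}_S(A,F)$ on $E$ has fibers in degrees $\geq 0$, so its zeroth cohomology sheaf is torsion-free. Since $f$ is not constant, $\mathrm{Hom}(A,F_x) = 0$ for general $x$. Hence this sheaf vanishes and $\mathrm{Hom}(A,G(P)) = 0$.

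Let $A$ be stable of phase at most $0$. Grothendieck duality gives $\mathrm{Hom}(G(P),A) = \mathrm{Hom}(F \otimes P, p^{\ast}A[1])$. This vanishes by the same argument. So $G(P)$ is torsion-free. In particular it has positive rank, which proves the first claim.

\medskip \noindent \emph{Step 2: Consecutive Harder--Narasimhan slopes of $G = G(P)$ differ by at most $2d$.}
Suppose that the filtration has a step
\[ 0 \to G^+ \to G \to G^- \to 0, \qquad \mu_{\min}(G^+) > \mu_{\max}(G^-) + 2d. \]
For an effective divisor $D$ of degree at most $2$ we have $G \subset G(P(D))$, with torsion quotient $F_D$ of degree $\deg D$. Let $G^+_D$ be the saturation of $G^+$ in $G(P(D))$, and let $G^-_D$ be the quotient. We get an exact sequence
\[ 0 \to G^+_D/G^+ \to F_D \to G^-_D/G^- \to 0. \]
Since non-zero ranks are at least $1/d$, we have
\[ \mu_{\min}(G^+_D) \geq \mu_{\min}(G^+), \qquad \mu_{\max}(G^-_D) \leq \mu_{\max}(G^-) + 2d. \]
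So $G^+_D$ is the part of $G(P(D))$ of slope at least $\mu_{\min}(G^+)$. In particular, $G^{\pm}_D$ depends only on the line bundle $\CO(D)$.

Each $F_x$ is simple in $\CP(1)$, so $G^+_x/G^+$ is either $0$ or $F_x$. Choose points $x,y$ for which the same alternative holds and $F_x \not\cong F_y$, and put $D = x + y$. The subobject $G^+_D/G^+$ of $F_x \oplus F_y$ is a sum of some of the two summands. It meets them in $G^+_x/G^+$ and $G^+_y/G^+$, so it is zero or everything. Hence $Z(G^{\pm}_D) = Z(G^{\pm})$ for one of the two signs.

For this sign, every non-zero section of $\CO(D)$ induces an injection $G^{\pm} \to G^{\pm}_D$, which must be an isomorphism. These maps depend linearly on the section and $h^0(\CO(D)) = 2$. This is impossible, because every element of the finite-dimensional algebra $\mathrm{End}(G^{\pm})$ has an eigenvalue.

\medskip \noindent \emph{Step 3.}
Let $P$ have degree $0$. Then $G$ has rank $1$, slope $0$ and at most $d$ Harder--Narasimhan factors. By Step 2 all its stable factors have rank at most $1$ and slope at most $2d^2$ in absolute value. Their central charges are thus bounded in terms of the Gram matrix. For large $m$ their classes lie in $\Lambda$, so their ranks are positive integers. Hence there is only one factor.
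\end{proof}

\subsection{Proof of Theorem~\ref{ThmB}}
Let the two families have invariants $(\Lambda,\bv)$ and $(\Lambda,\bv')$. Assume first that $\Lambda \subset N(S)$ is $m$-isolated with $m$ large.

For an oriented basis $(\bv,\bw)$ let $\CF(\bv,\bw)$ be the moduli space, relative to $M_{1,1}$, of objects $F \in D^b(S \times E)$ with stable fibers of class $\bv$ and with $Rp_{\ast}F$ of class $\bw$. We identify objects that differ by an even shift. The group $E \times \Pic^0(E)$ acts by translation and tensor product. Brauer classes on a family of curves vanish \'etale locally on the base, so the correspondence between maps and objects holds in families. Therefore
\[ M_{1,0}(M(\bv),\beta) = \big[ \CF(\bv,\bw) \big/ \big(E \times \Pic^0(E)\big) \big]. \]

Tensoring with $\CO_E(0)$ identifies $\CF(\bv,\bw)$ with $\CF(\bv,\bw+\bv)$. Next let $\hat F$ be the Fourier--Mukai transform of $F$ along $E$. Its fibers are the objects $Rp_{\ast}(F \otimes P)$, which are stable of class $\bw$ by Proposition~\ref{Prop_stable}. Its pushforward is $F_0[-1]$, of class $-\bv$. The square of the transform is $(-1)^{\ast}[-1]$, see \cite{Muk}. So we obtain an isomorphism
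\[ \CF(\bv,\bw) \cong \CF(\bw,-\bv). \]
Both isomorphisms are equivariant for an automorphism of $E \times \Pic^0(E)$, and both preserve $j$. The two changes of basis generate $\mathrm{SL}_2(\BZ)$. Finitely many of them lead from $\bv$ to $\bv'$. Hence there is a number $m$, depending only on $(\Lambda,\bv,\bv')$, for which
\[ M_{1,0}(M(\bv),\beta) \cong M_{1,0}(M(\bv'),\beta'). \]

It remains to find $S$ such that $M(\bv) \in \CM$ and $M(\bv') \in \CM'$. Embed $\Lambda$ primitively in the Mukai lattice, and let $\Omega$ be the period domain of $\Lambda^{\perp}$. The periods of the complements of $\CM$ and $\CM'$ lie in a closed nowhere dense subset of $\Omega$. The locus where $\Lambda$ is not $m$-isolated lies in the union of the hyperplanes orthogonal to vectors of $(\Lambda^{\perp})^{\vee}$ with square in $[-m-2,0)$. This union is locally finite.

The periods which span a rational plane are dense, so we can choose one outside both subsets. Its lattice of Hodge classes is indefinite of rank $22$, and its discriminant group has at most two generators. It therefore contains a hyperbolic plane \cite{Nik}. By the surjectivity of the period map, the Hodge structure is the Mukai lattice of a projective K3 surface $S$. This surface has the required properties. \qed

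\begin{proof}[Proof of Corollary~\ref{Cor}]
A shortest non-zero vector $\bv' \in \Lambda_X$ is primitive of square $2n'-2$ with $2 \leq n' \leq 5$. Theorem~\ref{ThmA} applies to the family with invariants $(\Lambda_X,\bv')$. Purity, rigidity for general $j$, and the number of curves with general $j$ are constant on dense Zariski open subsets of both families. We conclude by Theorem~\ref{ThmB}, together with \eqref{Phi} if $n' = 2$.
\end{proof}

\end{document}
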